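\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Exp}{\textnormal{Exp}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\FHC}{\mathcal{FHC}}
\newcommand{\UFHC}{\mathcal{UFHC}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Indicator diagrams of (frequently) hypercyclic functions for differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
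\maketitle

\begin{abstract}
For every differential operator $\varphi(D)$ and every compact convex set $K$, we decide whether $K$ contains the conjugate indicator diagram of a hypercyclic, an upper frequently hypercyclic, or a frequently hypercyclic entire function. This completes results of Beise and M\"uller. The method also characterizes the spectra of frequently hypercyclic Hilbert space operators, which answers a question of Shkarin.
\end{abstract}

\section{Introduction}

Let $T$ be a continuous operator on a complex Fr\'echet space $X$. A vector $x$ is \textbf{hypercyclic} if the set $\{n:T^nx\in U\}$ is non-empty for each non-empty open $U\subset X$. It is \textbf{upper frequently hypercyclic} if all these sets have positive upper density, and \textbf{frequently hypercyclic} if they all have positive lower density. The three sets of vectors are denoted by $\HC(T,X)$, $\UFHC(T,X)$ and $\FHC(T,X)$, and the same adjectives apply to $T$ when such a vector exists.

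A non-constant entire function $\varphi(z)=\sum c_nz^n$ of exponential type defines the operator $\varphi(D)f=\sum c_nf^{(n)}$ on the space $H(\C)$ of entire functions. It is hypercyclic \cite{GS} and even frequently hypercyclic \cite{BGE}. The possible exponential types of the corresponding functions were related in \cite{BB,BGE} to the distance $\tau_\varphi$ from the origin to the level set
\[
C_\varphi:=\{z:|\varphi(z)|=1\}.
\]
A finer measure of growth is the \textbf{conjugate indicator diagram} $K(f)$ of a function $f$ of exponential type. This is the compact convex set determined by
\[
h_f(\Theta):=\limsup_{r\to\infty}\frac{\log|f(re^{i\Theta})|}{r}=\max_{u\in K(f)}\Ree(ue^{i\Theta}).
\]
Throughout, $K$ is a non-empty compact convex subset of $\C$, and $\Exp(K)$ is the Fr\'echet space of all $f$ with $K(f)\subset K$.

Beise and M\"uller \cite{BM} proved that every $K$ meeting $C_\varphi$ is the diagram of a hypercyclic function. They also showed that $\Exp(K)$ contains a frequently hypercyclic function if $K\cap C_\varphi$ contains a continuum, and contains none if $K$ is a singleton. In their closing remark they ask what happens when $|\varphi|>1$ on $K$. Further necessary conditions are due to Beise, for the translation operator $\varphi(z)=e^z$. He excludes frequently hypercyclic functions when $K$ is a non-vertical segment, or lies in the closed left half-plane and touches $i\R$ in one point \cite{B1}. In \cite{B2} he treats finitely many points of contact under an arithmetic assumption.

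We give necessary and sufficient conditions for all $\varphi$ and $K$. For the two weaker notions, only the size of one set matters.

\begin{theorem}\label{A}
Let $\varphi$ be a non-constant entire function of exponential type, and put $E:=\{z\in K:|\varphi(z)|\ge1\}$.
\begin{enumerate}
\item[(1)] $\Exp(K)$ meets $\HC(\varphi(D),H(\C))$ if and only if $E$ is non-empty.
\item[(2)] $\Exp(K)$ meets $\UFHC(\varphi(D),H(\C))$ if and only if $E$ is infinite.
\end{enumerate}
In both cases, if such functions exist, then those with $K(f)=K$ form a residual subset of $\Exp(K)$.
\end{theorem}

For instance, $f\mapsto2f(\cdot+1)$ has hypercyclic functions of exponential type zero. For frequent hypercyclicity the shape of $K$ matters as well.

\begin{theorem}\label{B}
Let $\varphi$ be a non-constant entire function of exponential type. Then $\Exp(K)$ meets $\FHC(\varphi(D),H(\C))$ if and only if at least one of the following holds.
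\begin{enumerate}
\item[(a)] $K\cap C_\varphi$ is infinite.
\item[(b)] $K$ has interior points and $\max_K|\varphi|>1$.
\item[(c)] $K$ is a segment, and the restriction of $|\varphi|$ to $K$ has a strict local maximum at a point $z_0$, not an endpoint, with $|\varphi(z_0)|>1$ and $\varphi'(z_0)\ne0$.
\end{enumerate}
\end{theorem}

Thus $D$ has frequently hypercyclic functions with diagram inside any disc around $2$, or inside the closed convex hull of $\{e^{i/n}:n\ge1\}$, but none whose diagram is a segment. Unlike Theorem \ref{A}, Theorem \ref{B} cannot be strengthened to $K(f)=K$ (Remark \ref{exact}). We do not determine which sets are exactly the diagrams of frequently hypercyclic functions.

Frequently hypercyclic functions of type at most $\tau_\varphi+\eps$ were found in \cite{BGE}. The exact range is as follows. In particular, if $|\varphi(0)|<1$, then $\eps$ can be dropped only for monomials.

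\begin{corollary}\label{type}
There is an $f\in\FHC(\varphi(D),H(\C))$ of exponential type at most $\tau$ if and only if $\tau>0$ and either $\max_{|z|\le\tau}|\varphi(z)|>1$, or $\varphi(z)=c(z/\tau)^m$ with $|c|=1$ and $m\ge1$.
\end{corollary}

On $\Exp(K)$ itself, $\varphi(D)$ is defined for every $\varphi$ holomorphic near $K$. For non-constant $\varphi$ it is hypercyclic there exactly when $K\cap C_\varphi\neq\emptyset$ \cite{BM}. The frequent counterpart is

\begin{theorem}\label{C}
Let $\varphi$ be holomorphic and non-constant on a domain containing $K$. Then $\varphi(D)$ is frequently hypercyclic on $\Exp(K)$ if and only if $K\cap C_\varphi$ is infinite.
\end{theorem}

The two halves of Theorem \ref{C} rest on statements about general operators. Shkarin \cite{Sh} proved that the spectrum of an upper frequently hypercyclic Banach space operator has no isolated points. He asked which compact sets are the spectra of (upper) frequently hypercyclic operators on $\ell_2$ \cite[Question 4]{Sh}. Beise \cite{B2} asked whether a frequently hypercyclic operator with spectrum in the closed unit disc can have three, or finitely many, spectral points on the unit circle $\T$. Our last result answers both questions.

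\begin{theorem}\label{D}
For a non-empty compact set $L\subset\C$ the following are equivalent.
\begin{enumerate}
\item[(1)] $L$ is the spectrum of a frequently hypercyclic operator on $\ell_2$.
\item[(2)] $L$ is the spectrum of an upper frequently hypercyclic operator on some complex Banach space.
\item[(3)] Every non-empty relatively open and closed subset of $L$ contains infinitely many points of $\T$.
\end{enumerate}
\end{theorem}

Sections \ref{s2} and \ref{s3} contain the constructions. Section \ref{s4} contains the obstructions and completes the proofs for differential operators. Theorem \ref{D} is proved in Section \ref{s5}.

\section{Hypercyclicity of Differential Operators}\label{s2}

We write $\cD$ for the closed unit disc, $\C_\infty$ for the Riemann sphere, $e_\alpha(z):=e^{\alpha z}$ and $K_r:=K+r\cD$. The supremum of $|G|$ on a set $L$ is $\|G\|_L$, and $\Pi_d$ is the space of polynomials of degree at most $d$. For a complex measure $\nu$, we write $\nu(G):=\int G\,d\nu$ and $\|\nu\|$ for its total variation. Unless stated otherwise, $\varphi$ is as in Theorem \ref{A} and $T=\varphi(D)$.

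The \textbf{Borel transform} $\Bo f(\xi)=\sum f^{(n)}(0)\xi^{-n-1}$ maps $\Exp(K)$ isomorphically onto $H(\C_\infty\setminus K)$, the space of holomorphic functions on $\C_\infty\setminus K$ that vanish at $\infty$. If $\Bo f$ is holomorphic outside a compact set $S$ and $G$ is holomorphic near $S$, put
\[
\langle f,G\rangle:=\frac1{2\pi i}\int_\Gamma\Bo f(\xi)\,G(\xi)\,d\xi,
\]
where the cycle $\Gamma$ is close to $S$ and winds once around it. Then
\[
f(z)=\langle f,e_z\rangle,\qquad\langle\varphi(D)f,G\rangle=\langle f,\varphi G\rangle,\qquad\langle z^je_\alpha,G\rangle=G^{(j)}(\alpha).
\]
The first two formulas define $\varphi(D)$ on $\Exp(K)$ when $\varphi$ is only holomorphic near $K$. The topology of $\Exp(K)$ is generated by the norms
\[
|f|_r:=\sup\{|\langle f,G\rangle|:G\text{ entire},\ \|G\|_{K_r}\le1\},\qquad 0<r\le1.
\]
We use the following facts from \cite[Section 2]{BM}.
\begin{enumerate}
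\item[(F1)] $\Exp(K)$ is continuously and densely embedded in $H(\C)$. If $A\subset K$ is infinite, the functions $e_\alpha$, $\alpha\in A$, span a dense subspace of $\Exp(K)$.
\item[(F2)] The functions with $K(f)=K$ are residual in $\Exp(K)$.
\item[(F3)] If $K\cap C_\varphi\ne\emptyset$, then $\HC(T,\Exp(K))$ is residual in $\Exp(K)$.
\end{enumerate}
Since $\varphi$ is open and its range meets $\T$, there is a bounded infinite set $A_0$ on which the values of $\varphi$ are roots of unity. The span $\Per$ of $\{e_\alpha:\alpha\in A_0\}$ consists of periodic points of $T$, and it is dense in $H(\C)$ by (F1).

The aim of this section is

\begin{theorem}\label{baire}
Suppose that $\max_K|\varphi|>1$. Then $\HC(T,H(\C))\cap\Exp(K)$ is residual in $\Exp(K)$. If $K$ is not a singleton, so is $\UFHC(T,H(\C))\cap\Exp(K)$.
\end{theorem}

The first lemma is a classical weak type estimate in the tradition of Boole and of Macintyre and Fuchs (see \cite{MF} and \cite[Section 5.6]{BE}). We include a proof.

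\begin{lemma}\label{weak}
Let $p\in\Pi_d$ and $t>0$. The set $\{x\in\R:|p'(x)|>t|p(x)|\}$ has at most $d$ components and length at most $10d/t$.
\end{lemma}

\begin{proof}
We may assume that $\deg p=d\ge1$. The real polynomial $|p'(x)|^2-t^2|p(x)|^2$ has degree $2d$ and a negative leading coefficient, which gives the first claim.

Let $q$ be the monic polynomial whose zeros are those of $p$, reflected where necessary into the closed lower half-plane. On $\R$ we have $\Ree(p'/p)=\Ree(q'/q)$ and $|\Imm(p'/p)|\le|\Imm(q'/q)|$. The function $G:=iq'/(tq)$ has non-negative real part in the upper half-plane. Hence the zeros of $q(1+G)=q+iq'/t$ also lie in the closed lower half-plane, and their sum is that of the zeros of $q$ minus $id/t$. The principal value of $\int_\R\log|(x-a)/(x-b)|\,dx$ is $\pi(|\Imm a|-|\Imm b|)$. Therefore
\[
\frac12\int_\R\log(1+|G|^2)\,dx\le\int_\R\log|1+G|\,dx=\frac{\pi d}t.
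\]
As $|G|>1$ on the set in question, its length is at most $2\pi d/(t\log2)$.
\end{proof}

The next lemma shows that about $\kappa N$ moments control a block of $\eps N$ iterates.

\begin{lemma}\label{block}
Let $\psi,\gamma$ be entire, $\Delta=R_0\cD$, $\kappa>0$ and $C\ge1$. There is an $\eps\in(0,1]$ with the following property. If linear functionals $\Lambda_N$ on $H(\C)$ vanish on $\Pi_{\kappa N}$ and satisfy $|\Lambda_N(G)|\le C^N\|G\|_\Delta$, then
\[
\max_{0\le j\le\eps N}|\Lambda_N(\psi^je^{z\gamma})|\to0\qquad(N\to\infty)
\]
locally uniformly in $z$.
\end{lemma}

\begin{proof}
Choose $R>2R_0$ with $C(R_0/R)^\kappa\le e^{-2}$, and then $\eps$ with $\|\psi\|_{R\cD}^\eps\le e$. On $\Delta$, an entire function $G$ differs from its Taylor polynomial of degree $\lfloor\kappa N\rfloor$ by at most $2(R_0/R)^{\kappa N}\|G\|_{R\cD}$. So the maximum is at most $2e^{-N}\exp(|z|\,\|\gamma\|_{R\cD})$.
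\end{proof}

\begin{proposition}\label{approx}
Let $I$ be a non-degenerate segment on which $|\varphi|>1$ and $\varphi'\ne0$. There is an $\eps>0$ with the following property. If $0<r\le1$, $I\subset K_{r/4}$, $f\in\Exp(K)$ and $y\in\Per$, then there are $f_N\in\Exp(K)$ with $|f_N-f|_r\to0$ and
\[
\max_{0\le j\le\eps N}|T^{N+j}f_N-T^jy|\to0\quad\text{locally uniformly.}
\]
\end{proposition}

\begin{proof}
Let $\Delta=R_0\cD$ contain $K_1$ and $A_0$. By the Bernstein--Walsh inequality, $\|p\|_\Delta\le C_1^{\deg p}\|p\|_I$ for some $C_1\ge1$ and all polynomials $p$. Put $\rho:=\min_I|\varphi|$ and $t:=\frac12\min_I|\varphi'/\varphi|$. Fix $\kappa>0$ such that $C_1^\kappa<\rho$ and $10\kappa/t$ is less than the length of $I$.

Give $\Pi_{\kappa N}$ the norm $\|\varphi^Np\|_{K_{r/2}}$, and let $\eta_N$ be the norm of the functional
\[
L_N(p):=\langle y,p\rangle-\langle f,\varphi^Np\rangle.
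\]
We claim that $\eta_N\to0$. Let $p_N\in\Pi_{\kappa N}$ have norm at most $1$. Then $\|p_N\|_\Delta\le(C_1^\kappa/\rho)^N$, so $\langle y,p_N\rangle\to0$. If $\langle f,\varphi^Np_N\rangle$ did not tend to zero, a subsequence of $G_N:=\varphi^Np_N$ would converge locally uniformly in the interior of $K_{r/2}$ to some $G\not\equiv0$. Along this subsequence
\[
\frac{p_N'}{Np_N}=\frac{G_N'}{NG_N}-\frac{\varphi'}\varphi\to-\frac{\varphi'}\varphi
\]
at all but finitely many points of $I$. By Fatou's lemma, the length of the subset of $I$ on which $|p_N'|>tN|p_N|$ would tend to the length of $I$. By Lemma \ref{weak} it is at most $10\kappa/t$. This proves the claim.

Next we represent $L_N$ by a small element of $\Exp(K)$. For $\alpha\in K$ and $|w|\le r/2$, the functions $g_J(z):=e_\alpha(z)\sum_{j\le J}(wz)^j/j!$ satisfy $|g_J|_r\le2$ by Cauchy's estimates. Also $\langle g_J,G\rangle\to G(\alpha+w)$ for entire $G$. Hence
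\[
\sup_{|g|_r\le1}|\langle g,\varphi^Np\rangle|\ge\tfrac12\|\varphi^Np\|_{K_{r/2}}.
\]
The functionals $p\mapsto\langle g,\varphi^Np\rangle$ with $|g|_r\le1$ form an absolutely convex subset of the finite-dimensional dual of $\Pi_{\kappa N}$. By separation, it contains the open ball of radius $1/2$. So $L_N(p)=\langle g_N,\varphi^Np\rangle$ for some $g_N\in\Exp(K)$ with $|g_N|_r\le3\eta_N$.

Put $f_N:=f+g_N$. The functionals $G\mapsto\langle f_N,\varphi^NG\rangle-\langle y,G\rangle$ vanish on $\Pi_{\kappa N}$. For large $N$ they are bounded by $(1+\|\varphi\|_\Delta)^N\|G\|_\Delta$. Lemma \ref{block}, with $\psi=\varphi$ and $\gamma(t)=t$, gives the assertion with an $\eps$ that does not depend on $r$, $f$ or $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baire}]
Let $U$ run through a countable base of non-empty open sets of $H(\C)$. Pick $y\in U\cap\Per$, of period $m$, say. For each $r$ there is a segment $I\subset K_{r/4}$ as in Proposition \ref{approx}. So the open set $\{f\in\Exp(K):T^nf\in U\text{ for some }n\}$ is dense, and Baire's theorem gives the first assertion.

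If $K$ is not a singleton, we can take one segment $I\subset K$, and hence one $\eps$, for all $r$. For large $N$ we have $T^{N+j}f_N\in U$ for all multiples $j\le\eps N$ of $m$. With $\delta:=\eps/(m(1+\eps))$, the open sets
\begin{equation}\label{O}
\big\{f\in\Exp(K):\#\{j\le n:T^jf\in U\}>\delta n\text{ for some }n\ge s\big\},\qquad s\ge1,
\end{equation}
are therefore dense. As in \cite{BR}, their intersection over all $s$ and $U$ is a residual set of upper frequently hypercyclic functions.
\end{proof}

\section{Frequent Hypercyclicity of Differential Operators}\label{s3}

The criterion of perfectly spanning eigenvectors \cite{BG,Gr} requires uncountably many unimodular eigenvalues. That countably many can suffice is known from special constructions \cite{GMM}. We give a general criterion in which the amplitude of each eigenvector is allowed to vary slowly in time.

Let $Y$ be the Banach space of entire functions $h$ with $h(z)e^{-6\sqrt{|z|}}\to0$ as $|z|\to\infty$, normed by $\|h\|_Y:=\sup_z|h(z)|e^{-6\sqrt{|z|}}$. It is translation invariant and continuously embedded in $\Exp(\{0\})$. The polynomials are dense in $Y$, since the Fej\'er means of Taylor series converge in $Y$.

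\begin{theorem}\label{crit}
Let $T$ be an operator on a separable complex Fr\'echet space $X$. Suppose there are numbers $\lambda_i\in\T$ and continuous linear maps $J_i:Y\to X$ with
\[
TJ_ih=\lambda_iJ_i\big(h(\cdot+1)\big)\qquad(h\in Y),
\]
such that the eigenvectors $J_i1$ span a dense subspace. Then $T$ is frequently hypercyclic.
\end{theorem}

\begin{lemma}\label{slow}
Let $\chi:\R\to[0,1]$ be even and $\eps$-Lipschitz, and let $\chi(u+v)-\chi(u)\to0$ as $u\to+\infty$ for each $v\in\R$. Then there is an $h\in Y$ such that $\|h(\cdot+n)-\chi(\sqrt n)\|_Y$ is at most $C\eps$ for all $n\ge0$ and tends to zero as $n\to\infty$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $k(\zeta):=c(\sin\zeta/\zeta)^4$ with $\int_\R k=1$. For real $y$ we have $\int_\R k(t+iy)\,dt=1$ and $|k(t+iy)|\le Ce^{4|y|}(1+|t|)^{-4}$. The entire function $G(\zeta):=\int_\R\chi(t)k(\zeta-t)\,dt$ is even, so $G(\zeta)=h(\zeta^2)$ with $h$ entire. For $u\in\R$ and $\zeta=v+iy$,
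\[
G(u+\zeta)-\chi(u)=\int_\R\big(\chi(u+v-t)-\chi(u)\big)k(t+iy)\,dt.
\]
This is at most $C\eps e^{5|\zeta|}$ in modulus. As $u\to+\infty$ it tends to zero, pointwise by dominated convergence and hence locally uniformly in $\zeta$. One of the two square roots $w$ of $n+z$ satisfies $|w-\sqrt n|\le\sqrt{|z|}$. Thus $|h(n+z)-\chi(\sqrt n)|$ is at most $C\eps e^{5\sqrt{|z|}}$ and tends to zero locally uniformly in $z$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $(p_l)$ be an increasing sequence of seminorms that defines the topology. Let $y_l=\sum_ic_{l,i}J_i1$ (finite sums) be a dense sequence. Take a $1$-Lipschitz function $\chi:\R\to[0,1]$ that equals $1$ on $[2,3]$ and vanishes outside $(1,4)$. With integers $k_l$ still to be chosen, put
\[
M_l:=\{k\ge k_l:k\equiv2^{l-1}\bmod2^l\},\qquad\chi_l(u):=\sum_{k\in M_l}\chi(4^{-k}|u|).
\]
The progressions $M_l$ are pairwise disjoint. Lemma \ref{slow} applies to $\chi_l$ with $\eps=4^{-k_l}$ and gives $h_l\in Y$. For $x_l:=\sum_ic_{l,i}J_ih_l$ we get $T^nx_l=\chi_l(\sqrt n)\,T^ny_l+d_{l,n}$, where
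\[
d_{l,n}:=\sum_ic_{l,i}\lambda_i^nJ_i\big(h_l(\cdot+n)-\chi_l(\sqrt n)\big).
\]
Choose $k_l$ so large that $p_l(d_{l,n})\le2^{-l}$ for all $n$. Since $x_l=d_{l,0}$, the series $x:=\sum x_l$ converges. Since $d_{l,n}\to0$ as $n\to\infty$ for each $l$, we also have $\sum_ld_{l,n}\to0$. Consequently
\[
T^nx-T^ny_l\to0\quad\text{as }n\to\infty\text{ in }\bigcup_{k\in M_l}[4\cdot16^k,\,9\cdot16^k].
\]
The orbit of $y_l$ is a continuous image of an orbit of a torus rotation, so it returns to every neighbourhood of $y_l$ with bounded gaps. As $M_l$ is an arithmetic progression, the orbit of $x$ visits every neighbourhood of $y_l$ with positive lower density.
\end{proof}

\begin{proposition}\label{inf}
Let $\varphi$ be as in Theorem \ref{C}. If $K\cap C_\varphi$ is infinite, then $\varphi(D)$ is frequently hypercyclic on $\Exp(K)$.
\end{proposition}

\begin{proof}
All but finitely many $\alpha\in K\cap C_\varphi$ satisfy $\varphi'(\alpha)\ne0$. For such $\alpha$, let $\psi$ be holomorphic near $0$ with $\psi(0)=\alpha$ and $\varphi(\psi(\zeta))=\varphi(\alpha)e^\zeta$. Put $J_\alpha h(z):=\langle h,e^{z\psi}\rangle$. This is the transform $\Phi_\psi$ of \cite[Section 3]{BM}. It maps $\Exp(\{0\})$ continuously into $\Exp(K)$, and $\langle J_\alpha h,G\rangle=\langle h,G\circ\psi\rangle$. Hence $J_\alpha1=e_\alpha$ and $\varphi(D)J_\alpha h=\varphi(\alpha)J_\alpha(h(\cdot+1))$. Now apply (F1) and Theorem \ref{crit}.
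\end{proof}

The second construction works in the region $|\varphi|>1$. It uses measures on an arc in $K$ whose integrals can be moved to a path on which $|\varphi|$ is smaller.

\begin{proposition}\label{crest}
If (b) or (c) of Theorem \ref{B} holds, then $\Exp(K)$ meets $\FHC(T,H(\C))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the arc.} We find a non-constant polynomial $\gamma$ with $\gamma([-1,1])\subset K$, a simply connected domain $V\supset[-1,1]$ on which $\psi:=\varphi\circ\gamma$ has no zeros, and a path $\sigma$ in $V$ from $-1$ to $1$ such that
\[
\max(1,\|\psi\|_\sigma)<|\psi(0)|.
\]
In case (b), take an interior point $\beta$ of $K$ with $|\varphi(\beta)|>1$ and $\varphi'(\beta)\ne0$. Put $\gamma(t):=\beta+s(it-t^2)\varphi(\beta)/\varphi'(\beta)$ with $s>0$ small. On $V:=\{|t|<2\}$ we have $\log|\psi(t)/\psi(0)|=s\Ree(it-t^2)+O(s^2)$. Since $\Ree(it-t^2)<0$ on the polygonal path through $-1$, $i/2$, $1$, this path serves as $\sigma$.

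In case (c), a branch of $\log\varphi$ maps a neighbourhood $V'$ of $z_0$ conformally onto a disc centred at $\log\varphi(z_0)$. Let $\gamma$ be affine with $\gamma(0)=z_0$, $\gamma([-1,1])\subset K\cap V'$ and $|\psi(\pm1)|<|\psi(0)|$. The part of $V:=\gamma^{-1}(V')$ where $|\psi|<|\psi(0)|$ is a conformal image of a half-disc, so it contains a suitable $\sigma$.

\emph{Step 2: a moment problem.} Let $\Delta=R_0\cD$ contain $\sigma$ and $\gamma^{-1}(A_0)$. Choose $1<\rho_1<\rho_2<|\psi(0)|$ with $\|\psi\|_\sigma\le\rho_1$, and put $\theta:=\frac15\log(\rho_2/\rho_1)$. Choose a positive integer $\lambda$ with $(1-t^2)^\lambda\le|\psi(t)|/\rho_2$ on $[-1,1]$, and then $\delta\in(0,1)$ with $(1-\delta^2)^\lambda\ge e^{-\theta}$. Expansion in Legendre polynomials gives a $C_1$ with $\|p\|_\Delta^2\le C_1^{1+\deg p}\int_{-\delta}^\delta|p|^2\,dt$. Fix $\kappa>0$ with $C_1^\kappa<e^\theta$, and put $W_N(t):=(1-t^2)^{\lambda N}$. For large $N$,
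\[
\|p\|_\Delta^2\le e^{2\theta N}\int_{-1}^1|p|^2W_N\,dt\qquad(p\in\Pi_{\kappa N}).
\]
Let $L$ be a linear functional on $\Pi_{\kappa N}$, with norm $\|L\|$ relative to $\|\cdot\|_\Delta$. There is a $p\in\Pi_{\kappa N}$ with $L(q)=\int_{-1}^1qpW_N\,dt$ for all $q\in\Pi_{\kappa N}$. Taking $q(t)=\overline{p(\bar t)}$ shows that $\|p\|_\Delta\le e^{2\theta N}\|L\|$. The measure $d\mu:=\psi^{-N}pW_N\,dt$ on $[-1,1]$ therefore satisfies
\begin{gather}
\mu(\psi^Nq)=L(q)\quad(q\in\Pi_{\kappa N}),\qquad\|\mu\|\le2\rho_2^{-N}e^{2\theta N}\|L\|,\label{m1}\\
|\mu(\psi^nG)|\le C_2^N\|L\|\,\rho_1^n\,\|G\|_\Delta\qquad(n\ge0,\ G\text{ entire}).\label{m2}
\end{gather}
For (\ref{m2}) we moved the path of integration to $\sigma$. The constant $C_2\ge1$ does not depend on $N$, $n$, $L$ or $G$.

\emph{Step 3: the induction.} Every $y\in\Per$ has the form $y(z)=\nu(e^{z\gamma})$ with a finitely supported measure $\nu$ on $\Delta$. Choose $y_k\in\Per$ with measures $\|\nu_k\|\le k$, in such a way that each element of some countable dense subset of $\Per$ equals $y_k$ for all $k$ in an infinite arithmetic progression. Let $N_k:=Q^k$, where the integer $Q\ge2$ satisfies
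\[
C_2\rho_1e^\theta\le e^{\theta Q/2},\qquad\|\psi\|_\Delta^2\le e^{\theta Q}.
\]
Starting from a large $k_0$, let $\mu_k$ be the measure of Step 2 for $N=N_k$ and
\[
L_k(q):=\nu_k(q)-\sum_{k_0\le i<k}\mu_i(\psi^{N_k}q).
\]
Then $\|L_k\|\le(\rho_1e^\theta)^{N_k}$. Indeed, by induction and (\ref{m2}),
\[
\|L_k\|\le k+\rho_1^{N_k}\sum_{k_0\le i<k}(C_2\rho_1e^\theta)^{N_i}\le k+k\rho_1^{N_k}e^{\theta N_k/2},
\]
which suffices if $k_0$ is large. By (\ref{m1}), $\|\mu_k\|\le2e^{-2\theta N_k}$. So $\mu:=\sum\mu_k$ is a finite measure on $[-1,1]$, and $f(z):=\mu(e^{z\gamma})$ belongs to $\Exp(K)$.

The functionals $\Lambda_k(G):=\sum_{i\le k}\mu_i(\psi^{N_k}G)-\nu_k(G)$ vanish on $\Pi_{\kappa N_k}$. For large $k$ they are bounded by $(2\|\psi\|_\Delta)^{N_k}\|G\|_\Delta$. Let $\eps$ be given by Lemma \ref{block}. For $0\le j\le\eps N_k$,
\[
T^{N_k+j}f(z)-T^jy_k(z)=\Lambda_k(\psi^je^{z\gamma})+\sum_{i>k}\mu_i(\psi^{N_k+j}e^{z\gamma}).
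\]
Both terms tend to zero, uniformly in $j$ and locally uniformly in $z$. For the second this follows from $\|\psi\|_\Delta^{2N_k}\le e^{\theta N_{k+1}}$. Each element of the dense set is periodic and is used along an arithmetic progression of indices $k$. Hence $f$ is frequently hypercyclic.
\end{proof}

\section{Obstructions to Frequent Hypercyclicity}\label{s4}

Shkarin \cite{Sh} interpolated scalar orbits by entire functions of small type and counted sign changes, and \cite{BM,B1,B2} develop this idea. We replace the sign changes by an approximate linear recurrence, which needs no arithmetic assumption.

Let $\omega_1,\dots,\omega_m$ be distinct non-zero numbers, and let $P(w):=\prod_i(w-\omega_i)=\sum_lb_lw^l$. For a sequence $a=(a_n)$ put
\[
(Pa)_n:=\sum_{l=0}^mb_la_{n+l},\qquad a_n^*:=\max_{0\le l<m}|a_{n+l}|.
\]
If $T$ is any hypercyclic operator, its adjoint has no eigenvalues (see \cite[Chapter 2]{GEP}). So for a continuous functional $\Lambda\ne0$, the functionals $\Lambda T^l$ are linearly independent. Hence the open set
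\begin{equation}\label{U}
U:=\{y:|\Lambda T^ly|<1\text{ for }0\le l<m,\ |\Lambda P(T)y|>2\}
\end{equation}
is non-empty. With $a_n=\Lambda T^nx$, we have $T^nx\in U$ exactly when $a_n^*<1$ and $|(Pa)_n|>2$.

\begin{lemma}\label{rec}
For each $\eta>0$ there is a $C(\eta)$, depending also on the $\omega_i$, such that every sequence $s_n=\sum_ip_i(n)\omega_i^n$ with $p_i\in\Pi_d$ satisfies $|(Ps)_n|\le\eta s_n^*$ for all but at most $C(\eta)d$ integers $n$.
\end{lemma}

\begin{proof}
Let $0<t<1$. By Lemma \ref{weak}, all but $md(10/t+m+1)$ integers $n$ have the property that $|p_i'|\le t|p_i|$ on $[n,n+m]$ for every $i$. For such $n$, Gronwall's inequality gives $|p_i(n+l)-p_i(n)|\le(e^{tm}-1)|p_i(n)|$ for $0\le l\le m$. With $v_i:=p_i(n)\omega_i^n$ and $|v|:=\max|v_i|$, this means
\[
s_{n+l}=\sum_iv_i\omega_i^l+O(t|v|)\qquad(0\le l\le m).
\]
The Vandermonde matrix $(\omega_i^l)_{l<m}$ is invertible, so $|v|=O(s_n^*)$ if $t$ is small. Since $P(\omega_i)=0$, we get $(Ps)_n=O(t|v|)=O(ts_n^*)$. The constants depend only on the $\omega_i$, and it remains to choose $t$ small.
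\end{proof}

Polynomials enter through the following estimate. Let $\nu$ be a measure on $\eps\cD$, and let $p$ be the Taylor polynomial of degree $d$ of $z\mapsto\nu(e_z)$. For every $x\ge1$,
\begin{equation}\label{tay}
|\nu(e_n)-p(n)|\le\|\nu\|\sum_{j>d}\frac{(\eps N)^j}{j!}\le\|\nu\|\,x^{-d}e^{\eps Nx}\qquad(0\le n\le N).
\end{equation}

\begin{lemma}\label{per}
Let $\Bo f$ be holomorphic outside a compact set $S$, let $\rho:=\|\varphi\|_S>0$, and suppose that $\varphi(S)\cap\rho\T=\{\rho\omega_1,\dots,\rho\omega_m\}$. Let $\mathcal G$ be a uniformly bounded family of holomorphic functions on a neighbourhood of $S$. Given $\eta,\delta>0$, there is a $c>0$ such that for all large $N$ and all $G\in\mathcal G$, the sequence $a_n:=\rho^{-n}\langle f,\varphi^nG\rangle$ satisfies
\[
|(Pa)_n|\le\eta a_n^*+e^{-cN}
\]
for all but at most $\delta N$ integers $n\in[0,N]$.
\end{lemma}

\begin{proof}
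Choose $\eps>0$ with $5\eps C(\eta)<\delta/2$. There are a $\vartheta<1$ and a cycle $\Gamma$ around $S$ on which each value of $\varphi/\rho$ either has modulus at most $\vartheta$ or equals some $\omega_ie^\zeta$ with $|\zeta|\le\eps$. Splitting the integral over $\Gamma$ accordingly gives
\[
a_n=\sum_i\omega_i^n\nu_i(e_n)+O(\vartheta^n).
\]
Here the $\nu_i$ are measures on $\eps\cD$ with $\|\nu_i\|=O(1)$, and all bounds are uniform in $G$. Apply (\ref{tay}) with $x=e$ and $d=\lceil4\eps N\rceil$. It gives $a_n=s_n+O(\vartheta^n+e^{-\eps N})$ for $n\le N+m$, with $s_n$ as in Lemma \ref{rec}. Now discard the integers $n<\delta N/2$ and the exceptional integers of that lemma.
\end{proof}

\begin{proposition}\label{fin}
Let $\Bo f$ be holomorphic outside a compact set $S$. Suppose that $S$ is a singleton, or that $\varphi(S)\subset\cD$ and $\varphi(S)\cap\T$ is finite. Then $f\notin\UFHC(T,H(\C))$.
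\end{proposition}

\begin{proof}
Let $\Lambda g:=g(0)$, $a_n:=\Lambda T^nf=\langle f,\varphi^n\rangle$ and $\rho:=\|\varphi\|_S$. If $\rho<1$, then $a_n\to0$ and $f$ is not hypercyclic. If $\rho=1$, Lemma \ref{per} with $\eta=1$ shows that the orbit visits the set (\ref{U}) with density zero.

There remains the case $S=\{\alpha\}$ with $\omega_1:=\varphi(\alpha)$ of modulus $\rho>1$. Given $\delta>0$, choose $\eps<\delta$ with $\rho(e\eps/\delta)^\delta<1$. Integration over a small circle gives $a_n=\omega_1^n\nu(e_n)$ with a measure $\nu$ on $\eps\cD$. By (\ref{tay}) with $x=\delta/\eps$ and $d=\lceil\delta N\rceil$, we have $a_n=\omega_1^np(n)+o(1)$ uniformly for $n\le N$, where $p\in\Pi_d$. By Lemma \ref{rec} with $m=\eta=1$, the visits to (\ref{U}) have upper density at most $C(1)\delta$. As $\delta$ was arbitrary, they have density zero.
\end{proof}

For segments we adapt Ostrowski's overconvergence argument. The underlying principle is that frequent gaps in a power series are incompatible with easily accessible singularities (cf.\ P\'olya \cite{Po}). We use two standard facts about a sequence $(u_k)$ of subharmonic functions on a domain that is locally uniformly bounded above. The upper semicontinuous regularization $(\limsup u_k)^*$ is subharmonic or identically $-\infty$. If $\limsup u_k\le b$ everywhere and $b'>b$, then $u_k\le b'$ on any given compact set for large $k$ (Hartogs' lemma). See \cite[Section 3.4]{Ra} and \cite[Section 1.6]{Ho}.

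\begin{proposition}\label{seg}
Let $K$ be a non-degenerate segment for which (a) and (c) of Theorem \ref{B} fail. Then $\Exp(K)\cap\FHC(T,H(\C))=\emptyset$.
\end{proposition}

\begin{proof}
The automorphism $f(z)\mapsto e^{-\alpha z/\beta}f(z/\beta)$ of $H(\C)$ replaces $K$ by $(K-\alpha)/\beta$ and $\varphi$ by $\varphi(\alpha+\beta\,\cdot)$. So we may assume $K\subset\R$. Suppose that $f\in\Exp(K)$ is frequently hypercyclic.

\emph{Step 1: constant modulus.} Suppose that $|\varphi|=\rho$ on $K$. Then $\rho>1$, because (a) fails and by Proposition \ref{fin}. The identity $\varphi(z)\overline{\varphi(\bar z)}=\rho^2$ shows that $\varphi$ has no zeros. Hence $\varphi(z)=be^{iaz}$ with $|b|=\rho$ and $a\in\R\setminus\{0\}$, and $T^nf=b^nf(\cdot+ina)$. For all $n$ in a set of positive lower density, we thus have $|f|\le\rho^{-n}$ on the segment $[ina,i(n+1)a]$. So there is a $c_1>0$ such that, for all large $r$, $|f|\le e^{-c_1r}$ on a subset of $[-ir,ir]$ of length at least $c_1r$.

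Seen from the point $r$ in the half-disc $\{|z|<2r,\ \Ree z>0\}$, this subset has harmonic measure at least some $c_2>0$ independent of $r$. Let $x_0:=\max K(f)=h_f(0)$. For each $\eps>0$ we have $\log|f(z)|-x_0\Ree z\le\eps|z|+C_\eps$ when $\Ree z\ge0$. The two-constants theorem gives $h_f(0)\le x_0+2\eps-c_1c_2$, which is absurd for small $\eps$.

\emph{Step 2: small remainders.} From now on $|\varphi|$ is not constant on $K$. By real analyticity it takes each value only finitely often there. Let $S\subset K$ be the set of singular points of $\Bo f$. It is compact and non-empty, and its complement is connected. By Proposition \ref{fin}, $\rho:=\|\varphi\|_S>1$. Let $\omega_i$ and $P$ be as in Lemma \ref{per}. For $\xi\notin S$ put
\[
B_n(\xi):=\Big\langle f,\frac{\varphi^n}{\xi-\cdot}\Big\rangle.
\]
Then $B_0=\Bo f$, and $\limsup n^{-1}\log|B_n|\le\log\rho$ locally uniformly on $\C_\infty\setminus S$. Moreover,
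\begin{equation}\label{q}
\varphi(\xi)B_n(\xi)-B_{n+1}(\xi)=q_n(\xi):=\langle T^nf,G_\xi\rangle,\qquad G_\xi(t):=\frac{\varphi(\xi)-\varphi(t)}{\xi-t}.
\end{equation}
The functions $q_n$ are entire, and on each compact set they grow at most geometrically in $n$.

Fix a circle $\Sigma=\{|\xi|=R\}$ around $K$ on which $P(\varphi/\rho)$ has no zeros. There are $C,\tau$ with $|G_\xi(t)|\le Ce^{\tau|t|}$ for all $\xi\in\Sigma$. So the functionals $\langle\cdot,G_\xi\rangle$, $\xi\in\Sigma$, are equicontinuous for the topology of $H(\C)$. Consequently the set
\[
A:=\{n:\|q_{n+l}\|_\Sigma\le1\text{ for }0\le l<m\}
\]
has lower density greater than $3/Q$ for some integer $Q$. For $n\in A$ and $\xi\in\Sigma$, put $a_j:=\rho^{-j}B_j(\xi)$ and $\lambda:=\varphi(\xi)/\rho$. By (\ref{q}), $a_{n+l}=\lambda^la_n+O(\rho^{-n})$ for $l\le m$. Hence
\[
(Pa)_n=P(\lambda)a_n+O(\rho^{-n}),\qquad a_n^*=O(|a_n|+\rho^{-n}),
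\]
uniformly in $\xi$, and $|P(\lambda)|$ is bounded below. Apply Lemma \ref{per} with $\eta$ small and $\delta=1/Q$. It gives a $c>0$ such that, for large $N$ and each $\xi\in\Sigma$, we have $|a_n|\le e^{-cn}$ for at least half of the $n\in A\cap[N/Q,N]$. By Fubini's theorem, one such $n$ satisfies this inequality on at least half of $\Sigma$.

Taking $N=Q^{2k}$, we obtain integers $n_k<n_{k+1}\le Q^3n_k$ with $|B_{n_k}|\le(\rho e^{-c})^{n_k}$ on half of $\Sigma$. The function
\[
u:=\Big(\limsup_kn_k^{-1}\log|\rho^{-n_k}B_{n_k}|\Big)^*
\]
is non-positive on $\C\setminus S$. Poisson's inequality for the exterior of $\Sigma$ gives $u\le-c/6$ for $|\xi|>2R$. By the maximum principle, $u<0$ throughout $\C\setminus S$.

\emph{Step 3: overconvergence.} Choose $z_0\in S$ with $|\varphi(z_0)|=\rho$. Write $r:=|\xi-z_0|$ and $w(\xi):=\big|\log|\varphi(\xi)/\rho|\big|$. There are two cases.
\begin{enumerate}
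\item[(i)] $S$ misses an open interval with endpoint $z_0$. Then a small sector with vertex $z_0$ and opening $3\pi/2$ meets $S$ only in $z_0$. Put $s:=2/3$. We have $w=O(r)$.
\item[(ii)] $S$ accumulates at $z_0$ from both sides. Then $z_0$ is not an endpoint of $K$, and $|\varphi|$ has a strict local maximum on $K$ at $z_0$. Since (c) fails, $\varphi'(z_0)=0$ and $w=O(r^2)$. Use the two sectors of opening $2\pi/3$ around the vertical rays from $z_0$, and put $s:=3/2$.
\end{enumerate}
In both cases the sectors have opening $\pi/s$, and $w=o(r^s)$. On the outer arc of each closed sector, $u$ has a negative upper bound. Comparison with the harmonic function $r^s\cos(s\vartheta)$, where $\vartheta$ is the angle from the bisector, gives
\begin{equation}\label{sect}
u\le-c'r^s\quad\text{on the middle half of each sector}
\end{equation}
for some $c'>0$.

By (\ref{q}), the functions
\[
F_n:=\sum_{j<n}q_j\varphi^{-j-1}=\Bo f-B_n\varphi^{-n}
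\]
are holomorphic in a fixed disc around $z_0$, and they grow at most geometrically there. So we may form
\[
v:=\Big(\limsup_kn_k^{-1}\log|F_{n_{k+1}}-F_{n_k}|\Big)^*
\]
in that disc. Outside $S$ we have $F_{n_{k+1}}-F_{n_k}=B_{n_k}\varphi^{-n_k}-B_{n_{k+1}}\varphi^{-n_{k+1}}$. As $u\le0$, this gives $v\le u+Q^3w$ there. A circle around $z_0$ meets $S$ in at most two points. By (\ref{sect}) and the sub-mean value inequality on a circle of small radius $r$,
\[
v(z_0)\le-c''r^s+o(r^s)<0.
\]
By upper semicontinuity and Hartogs' lemma, $F_{n_{k+1}}-F_{n_k}$ is exponentially small in $n_k$ on a disc $\Delta$ around $z_0$. Hence $F_{n_k}$ converges uniformly on $\Delta$ to a holomorphic function $F$.

On the middle halves of the sectors, close to $z_0$, we have $u+w<0$. There $B_{n_k}\varphi^{-n_k}\to0$, so $F=\Bo f$. Every component of $\Delta\setminus S$ contains an open set of such points. Thus $F$ continues $\Bo f$ to $z_0$, which contradicts $z_0\in S$.
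\end{proof}

The last obstruction concerns general operators. It allows spectrum on both sides of $\T$.

\begin{proposition}\label{res}
Let $T$ be an operator on a complex Fr\'echet space $X\ne\{0\}$, and let $F\subset\T$ be finite. Suppose that $w-T$ is invertible for $w\in\T\setminus F$, and that the inverses are equicontinuous when $w$ ranges over any compact subset of $\T\setminus F$. Then $T$ is not frequently hypercyclic. If $X$ is a Banach space, $T$ is not upper frequently hypercyclic.
\end{proposition}

\begin{proof}
We may assume that $F=\{\omega_1,\dots,\omega_m\}$ with $m\ge1$. Let $x$ be hypercyclic, $\Lambda\ne0$ a continuous functional, $a_n:=\Lambda T^nx$, and $U$ as in (\ref{U}). For $w\in\T\setminus F$,
\[
Q_N(w):=\sum_{n<N}a_nw^{N-1-n}=\Lambda(w-T)^{-1}(w^Nx-T^Nx).
\]
Fix a small $\eps>0$, and let $I$ be the union of the arcs $\{\omega_ie^{it}:|t|<\eps\}$. There is a continuous seminorm $p$ with $|\Lambda(w-T)^{-1}y|\le p(y)$ for $w\in\T\setminus I$ and $y\in X$. Let $N$ run through any infinite set on which $p(T^Nx)$ is bounded. Then $|Q_N|\le M$ on $\T\setminus I$, with $M$ independent of $N$.

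We need a Remez type bound on $I$. Let $M':=\max(M,\|Q_N\|_\T)$ and $r:=1-4m\eps/\pi$. Seen from any point of $r\T$, the set $I$ has harmonic measure at most $1/2$ in the unit disc. Hence $\|Q_N\|_\T\le r^{-N}\|Q_N\|_{r\T}\le r^{-N}(MM')^{1/2}$, and so
\[
\|Q_N\|_\T\le Mr^{-2N}\le Me^{6m\eps N}.
\]
For $n<N$ we have $a_n=\frac1{2\pi}\int_0^{2\pi}Q_N(e^{it})e^{i(n+1-N)t}\,dt$. Splitting off the arcs gives
\[
a_n=\sum_i\omega_i^n\nu_i(e_n)+r_n.
\]
Here the $\nu_i$ are measures on $\eps\cD$ with $\|\nu_i\|\le Me^{6m\eps N}$, and $\sum_{n<N}|r_n|^2\le M^2$ by Bessel's inequality. By (\ref{tay}) with $x=e$ and $d=\lceil(6m+4)\eps N\rceil$, we get $a_n=s_n+r_n+O(e^{-\eps N})$ with $s_n$ as in Lemma \ref{rec}.

If $T^nx\in U$, $n+m<N$ and $|(Ps)_n|\le s_n^*$, then $\max_{l\le m}|a_{n+l}-s_{n+l}|$ exceeds a positive constant depending only on $P$. This happens for only $O(1)$ values of $n$. Therefore
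\begin{equation}\label{count}
\#\{n<N:T^nx\in U\}\le C(1)(6m+4)\eps N+O(1).
\end{equation}
Since $x$ is hypercyclic, $p(T^Nx)\le1$ for infinitely many $N$. As $\eps$ is arbitrary, the visits to $U$ have lower density zero.

If $X$ is a Banach space, take a ball $V\subset U$. Then (\ref{count}) holds along all $N$ with $T^Nx\in V$. The upper density of the visits to $V$ can be computed along these $N$, so it is zero.
\end{proof}

We can now collect the results on differential operators.

\begin{proof}[Proof of Theorem \ref{C}]
Sufficiency is Proposition \ref{inf}. If $K\cap C_\varphi$ is finite, then so is $F:=\varphi(K)\cap\T$. For $w$ in a compact subset of $\T\setminus F$, the functions $1/(w-\varphi)$ are uniformly bounded on a common neighbourhood of $K$. So the operators $(w-\varphi(D))^{-1}=\frac1{w-\varphi}(D)$ are equicontinuous, and Proposition \ref{res} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
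If $E=\emptyset$, then $T^nf(0)\to0$ for all $f\in\Exp(K)$. If $E$ is finite, then $K$ is a singleton or $|\varphi|\le1$ on $K$, and Proposition \ref{fin} applies. This proves necessity.

For the converse, by (F2) it is enough to show that the functions in question are residual. If $\max_K|\varphi|>1$, this is Theorem \ref{baire}. Otherwise $E=K\cap C_\varphi$, and (1) follows from (F1) and (F3). If this set is infinite, take $f_0\in\FHC(T,\Exp(K))$ from Proposition \ref{inf}. Let $\delta$ be half the lower density of its visits to a given non-empty open set $U\subset H(\C)$. Then the sets (\ref{O}) contain the dense orbit of $f_0$, and (2) follows from Baire's theorem as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Sufficiency follows from (F1) and Propositions \ref{inf} and \ref{crest}. Suppose that (a), (b) and (c) all fail. If $K$ is a singleton or has interior points, apply Proposition \ref{fin} with $S=K$. Otherwise apply Proposition \ref{seg}.
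\end{proof}

\begin{proof}[Proof of Corollary \ref{type}]
Apply Theorem \ref{B} to $K=\tau\cD$. Suppose that $\tau>0$ and $|\varphi|\le1$ on $K$. Then $K\cap C_\varphi$ lies on $\partial K$, and it is infinite only if it is all of $\partial K$. In that case $\varphi(\tau\,\cdot)$ is an entire finite Blaschke product, hence a monomial with unimodular coefficient.
\end{proof}

\begin{remark}\label{exact}
Let $\varphi(z)=e^{iz}(z^3-z+2)$ and $K=[-1,2]$. Condition (c) holds at $z_0=-1/\sqrt3$, so $\Exp(K)$ contains frequently hypercyclic functions. None of them has $K(f)=K$. Otherwise the endpoint $2$, where $|\varphi|$ is maximal on $K$, would be a singular point of $\Bo f$. Steps 2 and 3 of the proof of Proposition \ref{seg}, in case (i), exclude this.
\end{remark}

\section{Spectra of Frequently Hypercyclic Operators}\label{s5}

We apply Theorem \ref{crit} to the shift on $H(\C_\infty\setminus L)$, which is also used in \cite{B2}, after restricting it to a suitable Hilbert space.

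\begin{proof}[Proof of Theorem \ref{D}]
Clearly (1) implies (2). Assume (2), and let $L'$ be a non-empty open and closed subset of $L$. The Riesz projection for $L'$ maps upper frequently hypercyclic vectors to upper frequently hypercyclic vectors of the corresponding part of the operator, whose spectrum is $L'$. By Proposition \ref{res}, $L'\cap\T$ is infinite.

Now assume (3). On $X:=H(\C_\infty\setminus L)$ consider
\[
Tg(\xi):=\xi g(\xi)-\lim_{\zeta\to\infty}\zeta g(\zeta),\qquad R_wg(\xi):=\frac{g(\xi)-g(w)}{w-\xi}\quad(w\in\C\setminus L).
\]
For $\alpha\in L$, the function $k_\alpha(\xi):=1/(\xi-\alpha)$ satisfies $Tk_\alpha=\alpha k_\alpha$ and $R_wk_\alpha=k_\alpha/(w-\alpha)$. Let $A$ be a countable dense subset of $L\cap\T$, and let $X_0$ be the span of $\{k_\alpha:\alpha\in A\}$.

The space $X_0$ is dense in $X$. Indeed, by K\"othe's duality \cite{Ko}, the continuous functionals on $X$ correspond to the germs $G$ of holomorphic functions on $L$, and $G$ takes the value $G(\alpha)$ at $k_\alpha$. Suppose that $G$ vanishes on $A$, and hence on $L\cap\T$. The points of $L$ near which $G$ is not identically zero form an open and closed subset $L'$ of $L$. If $L'$ were non-empty, then by (3) the zeros of $G$ would accumulate at a point of $L'$, which is impossible. So the germ $G$ is zero.

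For $\alpha\in A$ put
\[
J_\alpha h(\xi):=\Big\langle h,\ \zeta\mapsto\frac1{\xi-\alpha e^\zeta}\Big\rangle.
\]
Then $J_\alpha:Y\to X$ is continuous, $J_\alpha1=k_\alpha$, and $TJ_\alpha h=\alpha J_\alpha(h(\cdot+1))$.

We next pass to a Hilbert space. Let $B$ be a countable dense subset of $L$. For each of the vectors $k_\beta$ ($\beta\in B$) and $J_\alpha(z^j)$ ($\alpha\in A$, $j\ge0$), choose a sequence in $X_0$ that converges to it in $X$. These sequences, together with the images of the unit ball of $Y$ under the maps $J_\alpha$, form countably many bounded sets $E_1,E_2,\dots$ in $X$. The functions $b_i:=\sup_{g\in E_i}|g|$ are locally bounded on $\C\setminus L$.

Let $(\theta_s)$ be a locally finite continuous partition of unity on $\C\setminus L$ with compact supports. Choose $\eps_s>0$ with $\eps_s\int(1+b_1^2+\dots+b_s^2)\theta_s\le2^{-s}$, where integrals are taken with respect to area. Then $v:=\sum\eps_s\theta_s$ is positive, continuous and integrable, and $\int b_i^2v<\infty$ for every $i$. The space
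\[
Z:=\Big\{g\in X:\|g\|_Z^2:=\int_{\C\setminus L}|g|^2v<\infty\Big\}
\]
is a Hilbert space that is continuously embedded in $X$. The operators $T$ and $R_w$ are continuous on $X$. Considering separately a neighbourhood of $\infty$, respectively of $w$, we see that $|Tg|$ and $|R_wg|$ are pointwise at most a constant times $|g|+\|g\|_Z$. So $T$ and $R_w$ are bounded on $Z$.

Let $Z_0$ be the closure of $X_0$ in $Z$, a separable infinite-dimensional Hilbert space. It is invariant under $T$ and $R_w$. The operators $R_w$ and $w-T$ are inverse to each other on $X_0$, and hence on $Z_0$. By dominated convergence, the chosen sequences converge in $Z$, so $Z_0$ contains all $k_\beta$ and all $J_\alpha(z^j)$. Therefore the spectrum of $T|_{Z_0}$ lies in $L$ and contains $B$, and thus equals $L$. Each $J_\alpha$ is bounded from $Y$ to $Z$, and its range lies in $Z_0$ because the polynomials are dense in $Y$. By Theorem \ref{crit}, $T|_{Z_0}$ is frequently hypercyclic.
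\end{proof}

\end{document}
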